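\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ion}{\mathrm{i}}
\newcommand{\K}{\hat K}

\title{Exact temperature relaxation time of a plasma\\ in the linearized Landau theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Temperature relaxation in a homogeneous plasma near equilibrium is studied with the linearized Landau equation. On isotropic functions, the complete collision operator is inverted by quadratures for any number of components with arbitrary masses, charges and densities. The mean relaxation time $\tau_T$ is thereby reduced to a single integral of error functions, with no Sonine truncation. For an electron-ion plasma with a small $\sigma=(m_\e/m_\ion)^{1/2}$, it is proved that the temperature difference follows $\exp(-t/\tau_T)$ with an error $O(\sigma^4)$ uniformly in time. The distribution functions on the relaxation time scale are found to the same accuracy. The relative corrections to the Landau result are of the orders $\sigma^{4/3}$, $\sigma^2$, $\sigma^{8/3}$, $\sigma^{10/3}$ and $\sigma^4\ln\sigma$. The first one confirms a formal result of Rosenbluth, and all five coefficients are calculated exactly. It is also proved that the operator has no isotropic eigenfunction with a positive eigenvalue up to the Landau rate, so that the temperature kinetic mode exists only approximately.

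\medskip\noindent
\textbf{Key words:} Landau kinetic equation, relaxation time, distribution function, kinetic modes, fully ionized plasma

\noindent
\textbf{PACS:} 02.30.Rz, 05.20.Dd, 52.25.Dg
\end{abstract}

\section{Introduction}

Landau applied his kinetic equation \cite{Land} to the energy exchange between electrons and ions, taking each component to be Maxwellian with its own temperature. Near equilibrium this assumption gives the relaxation rate \cite{Land,Spitzer}
\begin{equation}\label{Landau}
\lambda_{\rm L}=\frac{\lambda_0}{(1+\sigma^2)^{3/2}},\qquad
\lambda_0=2z^2(z+1)\sigma^2\Lambda,\qquad
\Lambda=\frac{2^{5/2}\pi^{1/2}}{3}\frac{n_\ion e^4L}{m_\e^{1/2}T^{3/2}} .
\end{equation}
Here $\sigma=(m_\e/m_\ion)^{1/2}$, $z$ is the ion charge number and $L$ is the Coulomb logarithm. The same assumption underlies two-fluid plasma hydrodynamics \cite{Brag}. However, the collisions that transfer the energy also distort the distributions, and the distortion changes the rate.

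Gorev, Sokolovsky and Chelbaevsky \cite{GSC} treated this effect on the basis of the Bogoliubov functional hypothesis. They identified the relaxation rate with an eigenvalue of the linearized collision operator and expanded it in integer powers of $\sigma$. Their one-polynomial Sonine approximation gives
\begin{equation}\label{GSCrate}
\lambda_T=\lambda_0\left[1-\tfrac32\left(1+3\sqrt2\,z\right)\sigma^2+O(\sigma^3)\right],
\end{equation}
together with distortions of the orders $\sigma^2$ and $\sigma^3$ in the electron and ion distributions.

Another line of work concerns the slow electrons, which exchange energy with the ions faster than with the other electrons. Rosenbluth \cite{Ros} found that they reduce the rate by the factor
\begin{equation}\label{Rosrate}
1-\left(\frac{2\pi^2}{3^{5/4}}\,z\sigma^2\,\frac{T_\ion}{T_\e}\right)^{2/3}.
\end{equation}
This effect was studied further by Rider and Catto \cite{RC} and by Bobylev, Potapenko and Sakanaka \cite{BPS}, by formal asymptotic, model and numerical calculations. At $T_\ion=T_\e$, formulas \eqref{GSCrate} and \eqref{Rosrate} are incompatible.

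For comparable masses there is no small parameter. Guo, Wu and Zhang \cite{GWZ} recently calculated the initial change of the rate for any mass ratio. They obtained the later evolution from simulations and from a one-polynomial closure, and found delays of tens of percent and more. Jo, Ji and Lee \cite{JJL} studied the time integral of the temperature difference by molecular dynamics and kinetic simulations. These papers give no exact expression for the relaxation time.

In the present paper, \emph{the linearized collision operator is inverted exactly on isotropic functions}. This gives the relaxation time for an arbitrary mass ratio, formula \eqref{tau}. For a small $\sigma$ it leads to the expansion \eqref{series}, which proves \eqref{Rosrate} near equilibrium, adds four further terms and replaces \eqref{GSCrate}. The estimates \eqref{res1}, \eqref{res2} show that these results describe the actual time evolution. The eigenvalue problem of \cite{GSC} is also settled. The Landau operator is known to have no spectral gap (see, for example, \cite{Lewis}), but this does not exclude an eigenvalue inside the continuous spectrum. It is shown here that \emph{there is no such eigenvalue in the range of the temperature relaxation rate}.

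Section~\ref{s2} introduces the notation, and section~\ref{s3} contains the exact solution. The small mass ratio is considered in section~\ref{s4} and the eigenvalue problem in section~\ref{s5}. Auxiliary calculations are collected in the appendices.

\section{Basic equations of the linearized theory}\label{s2}

Consider components $a,b,\dots$ with masses $m_a$, charges $e_a$ and densities $n_a$. As in \cite{GSC}, $L$ is a constant common to all pairs. Let $w_{ap}$ be the Maxwell distributions with the equilibrium temperature $T$, and put $f_{ap}=w_{ap}(1+h_a)$. The linearized Landau equation reads $\partial h/\partial t=-\K h$, where $\K$ is defined by the integral bracket
\begin{equation}\label{bracket}
\sum_a\int\rd^3p\,w_{ap}h_a(\K h)_a=\pi L\sum_{a,b}e_a^2e_b^2\int\rd^3p\,\rd^3\bar p\;w_{ap}w_{b\bar p}\,
\Pi_{nl}\Big(\frac{\mathbf p}{m_a}-\frac{\bar{\mathbf p}}{m_b}\Big)J_nJ_l ,
\end{equation}
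with $J_n=\partial h_a/\partial p_n-\partial h_b/\partial\bar p_n$ and $\Pi_{nl}(\mathbf u)=(u^2\delta_{nl}-u_nu_l)/u^3$. The operator commutes with rotations, and the temperatures depend only on the isotropic part of $h$. Therefore, only isotropic functions are considered.

Let the subscript e denote the lightest component. The speed $v$ is measured in units of $(2T/m_\e)^{1/2}$, and the time in units of $1/\gamma$, where $\gamma=3\sqrt2\,\pi Le_\e^4n_\e m_\e^{-1/2}T^{-3/2}$. Put
\begin{equation}
x=v^3,\qquad \sigma_a=\Big(\frac{m_\e}{m_a}\Big)^{1/2},\qquad u_a=\frac v{\sigma_a},\qquad \xi_a=u_a^2,\qquad
\nu_a=\frac{n_a}{n_\e},\qquad \delta_a=\nu_a\sigma_a^2\frac{e_a^2}{e_\e^2}.
\end{equation}
Thus $\xi_a$ is the kinetic energy in units of $T$. A prime denotes $\rd/\rd x$. The fractions of the particles and of the energy carried by speeds below $v$ are $N_a=N(u_a)$ and $E_a=E(u_a)$, where
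\begin{equation}\label{NE}
N(u)=3c\int_0^u s^2e^{-s^2}\rd s=\operatorname{erf}u-\frac{2u}{\sqrt\pi}e^{-u^2},\qquad
E(u)=2c\int_0^u s^4e^{-s^2}\rd s=N(u)-cu^3e^{-u^2}
\end{equation}
and $c=4/(3\sqrt\pi)$. With the notation $\mu_a=-\delta_aN_a''>0$, these functions obey the relations
\begin{equation}\label{rel}
N_a'=c\sigma_a^{-3}e^{-\xi_a},\qquad E_a=N_a-xN_a',\qquad \mu_a\rd x=\delta_aN_a'\rd\xi_a,\qquad x\mu_a=\delta_aE_a' .
\end{equation}
The scalar product is $(h,\tilde h)=\sum_a\nu_a\int h_a\tilde h_a\,\rd N_a$, and $\|h\|$ is the corresponding norm. Integrals without limits extend over all speeds.

Let $g_a=\rd h_a/\rd\xi_a$. Averaging \eqref{bracket} over the angles (appendix~\ref{apA}) gives
\begin{equation}\label{form}
(h,\K h)=\frac12\sum_{a,b}\iint\min(x,\bar x)\,\mu_a(x)\mu_b(\bar x)\,[g_a(x)-g_b(\bar x)]^2\,\rd x\,\rd\bar x .
\end{equation}
This is the linearized form of the known isotropic collision integral \cite{RMJ}. For two different functions it can be written as
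\begin{equation}\label{form2}
(\tilde h,\K h)=\sum_a\int\mu_a\,(Dg_a-\Phi)\,\tilde g_a\,\rd x ,
\end{equation}
where
\begin{equation}\label{DPhi}
D=\sum_b\int\min(x,\bar x)\,\mu_b\,\rd\bar x=\sum_b\delta_bN_b,\qquad
\Phi=\sum_b\int\min(x,\bar x)\,\mu_bg_b\,\rd\bar x .
\end{equation}
The function $D$ is concave, increasing and bounded, and $D(0)=0$. The form \eqref{form} is closed on the functions with a finite norm
\begin{equation}\label{star}
\|h\|_*^2=\|h\|^2+\sum_a\int\mu_aDg_a^2\,\rd x
\end{equation}
(appendix~\ref{apA}), and $\K$ is the non-negative self-adjoint operator associated with it. Its null space consists of the collision invariants $h_a=C_a+C\xi_a$. Below, $\K^{-1}\psi$ means the solution of $\K h=\psi$ that is orthogonal to them.

\section{Inversion of the collision operator}\label{s3}

\subsection{Solution for an arbitrary source}

Let $\psi$ be orthogonal to the collision invariants. Define
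\begin{equation}\label{sS}
\Psi_a=\int_x^\infty\psi_a\,\rd N_a,\qquad s_a=\frac{\nu_a\Psi_a}{\delta_aN_a'},\qquad
S=\sum_b\int_0^x\mu_bs_b\,\rd x=\sum_b\nu_b\int_0^{\xi_b}\Psi_b\,\rd\xi_b .
\end{equation}
The orthogonality conditions mean that $\Psi_a(0)=0$ and $S(\infty)=0$. Integration by parts gives $(\tilde h,\psi)=\sum_a\int\mu_as_a\tilde g_a\,\rd x$. By \eqref{form2}, the equation $\K h=\psi$ is therefore equivalent to
\begin{equation}\label{inteq}
Dg_a-\Phi=s_a .
\end{equation}

The kernel $\min(x,\bar x)$ is the Green function of $-\rd^2/\rd x^2$ for functions that vanish at zero and have a vanishing derivative at infinity. Hence $D''=-\sum_b\mu_b$ and $\Phi''=-\sum_b\mu_bg_b$. For the ratio $y=\Phi/D$, equation \eqref{inteq} gives
\begin{equation}
(D^2y')'=D\Phi''-\Phi D''=-\sum_b\mu_b(Dg_b-\Phi)=-S' .
\end{equation}
At infinity, both $S$ and $D^2y'=D\Phi'-\Phi D'$ vanish. So, \emph{every solution of $\K h=\psi$ satisfies}
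\begin{equation}\label{sol}
g_a=y+\frac{s_a}{D},\qquad y'=-\frac S{D^2}.
\end{equation}
The constants of integration in $y$ and $h_a$ correspond to the collision invariants.

Conversely, let $|\psi_a|\leqslant C(v^{-1}+v^n)$ for some $n$, and define $y$, $g_a$ by \eqref{sol}. At small speeds, $s_a=O(v^2)$ and $S=O(v^4)$. At large speeds, $s_a$ grows at most as a power and $S$ has Gaussian decay. Hence $y$ is bounded and $\|h\|_*<\infty$. The product $Dy$ satisfies $(Dy)''=-\sum_b\mu_bg_b$ with the same boundary conditions as $\Phi$, so $Dy=\Phi$ and \eqref{inteq} holds. Thus \eqref{sol} gives $\K^{-1}\psi$. One more integration by parts yields
\begin{equation}\label{invform}
(\psi,\K^{-1}\psi)=\int\Big(\frac1D\sum_a\mu_as_a^2+\frac{S^2}{D^2}\Big)\rd x .
\end{equation}

\subsection{Maxwellian components with different temperatures}

Let the components initially be Maxwellian with temperatures $T(1+\theta_a)$, where $\sum_a\nu_a\theta_a=0$. Then $h_a(0)=\psi_a=\theta_a(\xi_a-3/2)$. According to \eqref{rel}, $\Psi_a=\frac32\theta_axN_a'$, so that
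\begin{equation}
s_a=\alpha_ax,\qquad S=\sum_b\alpha_b\delta_bE_b,\qquad \alpha_a=\frac{3\nu_a\theta_a}{2\delta_a}.
\end{equation}
Since $(x/D)'=D^{-2}\sum_b\delta_bE_b$, the solution \eqref{sol} takes the form
\begin{equation}\label{gsol}
g_a'=\frac1{D^2}\sum_b(\alpha_a-\alpha_b)\,\delta_bE_b,\qquad g_a-g_b=(\alpha_a-\alpha_b)\frac xD .
\end{equation}

The relative temperature deviations at time $t$ are $\theta_a(t)=\frac23\int h_a(t)(\xi_a-3/2)\,\rd N_a$. By the spectral theorem, $\int_0^\infty(\psi,e^{-\K t}\psi)\,\rd t=(\psi,\K^{-1}\psi)$. Formula \eqref{invform} then gives, for any number of components,
\begin{equation}\label{multi}
\int_0^\infty\sum_a\nu_a\theta_a\,\theta_a(t)\,\rd t=\frac32\int\Big[\frac xD\sum_a\frac{\nu_a^2\theta_a^2}{\delta_a}E_a'+\frac1{D^2}\Big(\sum_a\nu_a\theta_aE_a\Big)^2\Big]\rd x .
\end{equation}
The left-hand side comes from a symmetric bilinear form in the initial deviations. By polarization, \eqref{multi} determines the time integral of each $\theta_a(t)$.

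\subsection{Relaxation time of a two-component plasma}

For two components e and i, write $\sigma_\ion=\sigma\leqslant1$, $\nu_\ion=1/z$ and $\delta_\ion=\delta$. In this subsection the three parameters are independent. In a neutral electron-ion plasma, $z$ is the charge number and $\delta=z\sigma^2$. From now on,
\begin{equation}\label{psi}
\psi_\e=\xi_\e-\tfrac32,\qquad \psi_\ion=-z\left(\xi_\ion-\tfrac32\right),\qquad \|\psi\|^2=\tfrac32(1+z).
\end{equation}
For the initial state $\psi$, define the normalized temperature difference and the mean relaxation time by
\begin{equation}\label{deftau}
\Theta(t)=\frac{T_\e(t)-T_\ion(t)}{T_\e(0)-T_\ion(0)}=\frac{(\psi,e^{-\K t}\psi)}{\|\psi\|^2},\qquad
\tau_T=\int_0^\infty\Theta(t)\,\rd t=\frac{(\psi,\K^{-1}\psi)}{\|\psi\|^2}.
\end{equation}

Formula \eqref{form} gives $(\psi,\K\psi)=(1+z)^2\delta\int N_\e'N_\ion'\,\rd x$. The initial slope of $\Theta$ is therefore $-\lambda_{\rm L}$, where
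\begin{equation}
\lambda_{\rm L}=\lambda_0(1+\sigma^2)^{-3/2},\qquad \lambda_0=\tfrac23c(1+z)\delta .
\end{equation}
In ordinary units this is \eqref{Landau}. The Cauchy--Schwarz inequality shows that $\lambda_{\rm L}\tau_T\geqslant1$.

In the present case, $\alpha_\e-\alpha_\ion=3(1+\delta)/(2\delta)$ and
\[
(\psi,\K^{-1}\psi)=\sum_a\alpha_a\delta_a\int g_a\,\rd E_a=\frac32\int(g_\e-g_\ion)\,\rd E_\e-\frac32\int(E_\e-E_\ion)\,g_\ion'\,\rd x .
\]
Substitution of \eqref{gsol} gives \emph{the exact relaxation time for arbitrary masses, charges and densities}:
\begin{equation}\label{tau}
\boxed{\;\lambda_0\tau_T=c(1+\delta)\int_0^\infty\left[\frac{xE_\e'}{D}+\frac{E_\e(E_\e-E_\ion)}{D^2}\right]\rd x,\qquad D=N_\e+\delta N_\ion .\;}
\end{equation}

For equal masses, $N_\ion=N_\e$ and $E_\ion=E_\e$, so that $\delta$ drops out:
\begin{equation}\label{equal}
\lambda_{\rm L}\tau_T=\frac{8\sqrt2}{9\pi}\int_0^\infty\frac{v^7e^{-v^2}}{N(v)}\,\rd v\approx1.43 .
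\end{equation}
The relaxation is then longer than in the Maxwellian approximation by a universal factor, whatever the charges and densities. (The decimal values in \eqref{equal} and in \eqref{B} below were obtained by hand with the trapezoidal rule. No proof depends on them.)

\section{Relaxation at a small mass ratio}\label{s4}

In this section $\delta=z\sigma^2$, $z$ is fixed and $\sigma\to0$. The constants $C$ and those in the $O$-symbols depend only on $z$. The ion variable $u_\ion=v/\sigma$ is denoted by $u$.

\subsection{Calculation of $\tau_T$}

Let $X_0$ be the right-hand side of \eqref{tau} with $N_\ion$ and $E_\ion$ replaced by unity, and let $D_0=N_\e+\delta$. Since $D\geqslant\delta N_\ion$ and $D_0\geqslant\delta$,
\[
0\leqslant\frac1D-\frac1{D_0}\leqslant\frac{1-N_\ion}{\delta N_\ion},\qquad
0\leqslant\frac1{D^2}-\frac1{D_0^2}\leqslant\frac{2(1-N_\ion)}{\delta^2N_\ion^2}.
\]
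Moreover, $0\leqslant E_\e\leqslant E_\ion$. Therefore,
\begin{equation}\label{ionerr}
|\lambda_0\tau_T-X_0|\leqslant c(1+\delta)\int\left[\frac{xE_\e'(1-N_\ion)}{\delta N_\ion}+\frac{2E_\e E_\ion(1-N_\ion)}{\delta^2N_\ion^2}+\frac{E_\e(1-E_\ion)}{\delta^2}\right]\rd x .
\end{equation}
Both $E_\e$ and $xE_\e'$ are at most $cv^5=c\sigma^5u^5$, and $\rd x=3\sigma^3u^2\rd u$. The remaining integrals over $u$ converge, so \eqref{ionerr} is $O(\sigma^8/\delta^2)=O(\sigma^4)$.

To simplify $X_0$, omit the subscript e and use the identity
\[
\frac{xE'}{D_0}-\frac{E(1-E)}{D_0^2}=2\delta(1+\delta)\frac{xN'}{D_0^3}+\left[\frac{\delta x(1-N)}{D_0^2}-\frac{x(1-E)}{D_0}\right]',
\]
which follows from $E=N-xN'$. The expression in square brackets vanishes at both ends. Taking $N$ as the integration variable gives
\begin{equation}\label{W}
\lambda_0\tau_T=(1+\delta)^2\,W+O(\sigma^4),\qquad W=2\delta\int_0^1\frac{c\,x(N)}{(N+\delta)^3}\,\rd N .
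\end{equation}

Inversion of the series $N=cv^3\left(1-\frac35v^2+\frac3{14}v^4-\frac1{18}v^6+\dots\right)$ gives
\begin{equation}\label{xN}
c\,x(N)=N\left[1+\frac35\Big(\frac Nc\Big)^{2/3}+\frac{27}{70}\Big(\frac Nc\Big)^{4/3}+\frac{823}{3150}\Big(\frac Nc\Big)^{2}\right]+R(N).
\end{equation}
The remainder is $O(N^{11/3})$ at zero and is integrable at $N=1$, so that $\int_0^1|R|N^{-4}\rd N<\infty$. Its contribution to $W$ is thus $2\delta\int_0^1RN^{-3}\rd N+O(\delta^2)$. The other contributions follow from
\begin{align}
2\delta\int_0^1\frac{N^{1+s}\,\rd N}{(N+\delta)^3}&=\Gamma(2+s)\Gamma(1-s)\,\delta^s+\frac{2\delta}{s-1}+O(\delta^2)\qquad\left(s=0,\tfrac23,\tfrac43\right),\label{beta}\\
2\delta\int_0^1\frac{N^{3}\,\rd N}{(N+\delta)^3}&=2\delta-6\delta^2\ln\frac1\delta+O(\delta^2).\label{log}
\end{align}
Formula \eqref{beta} is obtained by extending the integral to infinity and using the beta function. For $s=4/3$, one first subtracts $N^{s-2}$ from the integrand.

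The terms linear in $\delta$ add up to $B\delta$, where $B$ is the Hadamard finite part of $2c\int_0^1xN^{-3}\rd N$. Let us cut this integral at a small speed $v_0$ and integrate by parts. The divergent terms and the boundary term contain only odd powers of $v_0$, so they do not contribute to the finite part. Hence $B$ is the finite part of $c\int(N^{-2}-1)\,\rd x$, that is,
\begin{equation}\label{B}
B=3c\int_0^\infty\left[\frac{v^2}{N(v)^2}-v^2-\frac{1+6v^2/5}{c^2v^4}\right]\rd v\approx0.108 .
\end{equation}
With $\epsilon=\delta/c$, formulas \eqref{xN}--\eqref{B} give
\begin{equation}\label{Wser}
W=1+\frac{4\pi}{3\sqrt3}\,\epsilon^{2/3}+B\delta-\frac{4\sqrt3\,\pi}{5}\,\epsilon^{4/3}-\frac{823}{525}\,\epsilon^2\ln\frac1\epsilon+O(\delta^2).
\end{equation}

\subsection{Calculation of the distribution functions}

Define the function $A$ and the distortion $\eta$ by
\begin{equation}\label{A}
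A=\tau_T^{-1}\K^{-1}\psi=\psi+\eta .
\end{equation}
By \eqref{deftau}, $\eta$ is orthogonal to $\psi$. It is also orthogonal to the collision invariants. Hence each $\eta_a$ is separately orthogonal to $1$ and $\xi_a$, and $A$ has the same densities and temperatures as $\psi$. Let $\mathcal P$ be the orthogonal projection that removes the components along $1$ and $\xi_a$. For any mass ratio, \eqref{gsol} gives
\begin{equation}\label{eta}
\eta_\e=k\delta\,\mathcal P\int_1^{\xi_\e}\rd\xi_\e\int_1^x\frac{E_\ion}{D^2}\,\rd x,\qquad
\eta_\ion=-k\,\mathcal P\int_0^{\xi_\ion}\rd\xi_\ion\int_0^x\frac{E_\e}{D^2}\,\rd x,\qquad
k=\frac{c(1+z)(1+\delta)}{\lambda_0\tau_T}.
\end{equation}

For the electrons, use $E_\ion\leqslant1$ and $D\geqslant N_\e\geqslant N(1)\min(x,1)$. The inner integral is then at most $C(v^{-3}+v^3)$ in modulus. For the ions, use $E_\e\leqslant c\sigma^5u^5$ and $D\geqslant\delta N_\ion$. The inner integral is then at most $C\sigma^4(1+u^8)$. After the second integration and the projection,
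\begin{equation}\label{etabound}
|\eta_\e|\leqslant C\sigma^2(v^{-1}+v^5),\qquad |\eta_\ion|\leqslant C\sigma^4(1+u^{10}),\qquad \|\eta\|\leqslant C\sigma^2 .
\end{equation}
By dominated convergence, the limit
\begin{equation}\label{etalim}
\lim_{\sigma\to0}\frac{\eta_\e}{z\sigma^2}=c(1+z)\,\mathcal P\int_1^{\xi_\e}\rd\xi_\e\int_1^x\frac{\rd x}{N_\e^2}
\end{equation}
holds in norm. The right-hand side behaves as $2(1+z)/(cv)$ at small speeds.

An estimate of $\K^{-1}\eta$ is also needed. Apply \eqref{sS} to the source $\eta$, and let $S_\e$, $S_\ion$ be the two terms of $S$. The functions $\Psi_a$ and $S_a$ vanish both at zero and at infinity, so each of them can be estimated by integrating from either end. Then \eqref{etabound} gives
\begin{align*}
|s_\e|&\leqslant C\sigma^2(v^2+v^6), & |S_\e|&\leqslant C\sigma^2(v^4+v^6)e^{-v^2},\\
|s_\ion|&\leqslant C\sigma^5(u^3+u^{11}), & |S_\ion|&\leqslant C\sigma^4(u^5+u^{11})e^{-u^2}.
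\end{align*}
In \eqref{sol}, take $y(0)=0$. Use $D\geqslant N_\e$ in the electron terms and $D\geqslant\delta N_\ion$ in the ion terms. The result is
\[
|y|\leqslant C(\sigma^2+\sigma^3),\qquad |s_\e|/D\leqslant C\sigma^2(v^{-1}+v^6),\qquad |s_\ion|/D\leqslant C\sigma^3(1+u^{11}).
\]
The functions $h_a=\int_0^{\xi_a}g_a\,\rd\xi_a$ therefore have norms $O(\sigma^2)$. Removing the collision invariants does not increase the norm, so
\begin{equation}\label{Keta}
\|\K^{-1}\eta\|\leqslant C\sigma^2 .
\end{equation}

\subsection{Time dependence}

The following inequalities for $r>0$, $t\geqslant0$ are proved in appendix~\ref{apB}:
\begin{equation}\label{ineq}
\big|e^{-t/r}-e^{-t}\big|\leqslant|r-1|,\qquad \big|e^{-t/r}-e^{-t}-(r-1)te^{-t}\big|\leqslant(r-1)^2 .
\end{equation}
Let us replace $t$ by $t/\tau_T$ and $r$ by the self-adjoint operator $\tau_T^{-1}\K^{-1}$, which acts on the orthogonal complement of the invariants. Its spectral measure in the state $\psi/\|\psi\|$ has mean $1$ and variance $\|\eta\|^2/\|\psi\|^2$. The linear term in the second inequality thus integrates to zero. For any mass ratio and all $t\geqslant0$, it follows that
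\begin{equation}\label{unif}
\big|\Theta(t)-e^{-t/\tau_T}\big|\leqslant\frac{\|\eta\|^2}{\|\psi\|^2},\qquad
\big\|e^{-\K t}\psi-e^{-t/\tau_T}\psi\big\|\leqslant\|\eta\| ,
\end{equation}
where $\eta$ is given explicitly by \eqref{eta}.

By \eqref{A}, $(\tau_T^{-1}\K^{-1}-1)A=\tau_T^{-1}\K^{-1}\eta$. The first inequality in \eqref{ineq} and the bound $\lambda e^{-\lambda t}\leqslant1/t$ give, respectively,
\begin{equation}\label{unif2}
\big\|e^{-\K t}A-e^{-t/\tau_T}A\big\|\leqslant\frac{\|\K^{-1}\eta\|}{\tau_T},\qquad
\big\|e^{-\K t}\eta\big\|\leqslant\frac{\|\K^{-1}\eta\|}{t}.
\end{equation}
According to \eqref{W} and \eqref{Keta}, $\|\K^{-1}\eta\|\leqslant C\sigma^4\tau_T$.

\subsection{The small mass ratio: results}

Formulas \eqref{W} and \eqref{Wser} give the relaxation time. With $\epsilon=\frac34\sqrt\pi\,z\sigma^2$,
\begin{equation}\label{series}
\lambda_0\tau_T=1+\frac{4\pi}{3\sqrt3}\,\epsilon^{2/3}+(2+B)z\sigma^2-\frac{4\sqrt3\,\pi}{5}\,\epsilon^{4/3}
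+\frac{8\pi}{3\sqrt3}\,z\sigma^2\epsilon^{2/3}-\frac{823}{525}\,\epsilon^2\ln\frac1\epsilon+O(\sigma^4).
\end{equation}
Formulas \eqref{etabound}, \eqref{unif} and \eqref{unif2} give the time evolution:
\begin{gather}
\sup_{t\geqslant0}\big|\Theta(t)-e^{-t/\tau_T}\big|\leqslant C\sigma^4,\label{res1}\\
\big\|e^{-\K t}\psi-e^{-t/\tau_T}A\big\|\leqslant C\sigma^4\left(1+\tau_T/t\right).\label{res2}
\end{gather}
Any other rate that satisfies \eqref{res1} equals $\tau_T^{-1}[1+O(\sigma^4)]$, as is seen by taking $t=\tau_T$. So, \emph{$\lambda_T=1/\tau_T$ is the relaxation rate to a relative accuracy $O(\sigma^4)$}. Since $\|\eta\|$ is of the order $\sigma^2$, estimate \eqref{res2} resolves the distortion for $t\gg\sigma^2\tau_T$. It proves the functional hypothesis, to this accuracy, for initially Maxwellian components.

The initial state need not be Maxwellian. For any $h(0)$ of finite norm, $(\psi,h)=\frac32(T_\e-T_\ion)/T$, and the second estimate in \eqref{unif} gives
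\begin{equation}
\big|T_\e(t)-T_\ion(t)-e^{-t/\tau_T}\,[T_\e(0)-T_\ion(0)]\big|\leqslant C\sigma^2\,T\,\|h(0)\|\qquad(t\geqslant0).
\end{equation}

The first correction in \eqref{series} equals $(2\pi^23^{-5/4}z\sigma^2)^{2/3}$, in agreement with \eqref{Rosrate}. Consequently, \emph{the rate has no expansion in integer powers of $\sigma$, and \eqref{GSCrate} does not hold}. The reason can be seen from \eqref{etalim}. This function is the exact counterpart of the $\sigma^2$ correction of \cite{GSC}. It has a $1/v$ singularity and hence an infinite integral bracket, which a finite Sonine sum cannot reveal. In the exact solution \eqref{eta}, the singularity is cut off at $v\sim\delta^{1/3}$. For hydrogen, the terms displayed in \eqref{series} lower the rate by $2.0\%$ relative to $\lambda_0$, while \eqref{GSCrate} lowers it by $0.4\%$.

Two further consequences concern the ions. First, their distortion is $O(\sigma^4)$ by \eqref{etabound} and \eqref{res2}, so the $\sigma^3$ term of \cite{GSC} is absent. Second, the correction \eqref{series} depends on $\sigma$ only through $z\sigma^2$. The factor $(1+\sigma^2)^{-3/2}$ of \eqref{Landau} is thus cancelled by the distortion; a similar cancellation appears in the approximate formula of \cite{RC}.

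\section{The eigenvalue problem for the temperature mode}\label{s5}

By \eqref{unif2}, the function $A$ behaves almost as an eigenfunction. Let us show that there is no exact one. In this section $\delta=z\sigma^2$ and $\sigma\leqslant1$.

\subsection{Reduction to differential equations}

Suppose that $\K h=\lambda h$ with $\lambda>0$ and a real isotropic $h\neq0$ of finite norm. Then $h$ is orthogonal to the invariants, and \eqref{sol} holds with the source $\lambda h$. For each component, write $u=u_a$, denote $\rd/\rd u$ by a dot, and define $\phi_a$ by
\begin{equation}
\int_x^\infty h_a\,\rd N_a=-c\,u\,e^{-u^2/2}\phi_a(u).
\end{equation}
Differentiation gives
\[
h_a=\frac{e^{u^2/2}}{3u^2}\left[u\dot\phi_a+(1-u^2)\phi_a\right],\qquad
g_a=\frac{e^{u^2/2}}{6u^2}\left[\ddot\phi_a-U\phi_a\right],\qquad U(u)=u^2-1+\frac2{u^2}.
\]
Equations \eqref{sol} become
\begin{gather}
\ddot\phi_a+q_a\phi_a=F_a,\qquad F_a=6u^2e^{-u^2/2}y,\qquad
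q_a=\frac{6\nu_ax}{\delta_aD}(\lambda-V_a),\qquad V_a=\frac{\delta_aD\,U(u_a)}{6\nu_ax},\label{ode}\\
y'=-\frac S{D^2},\qquad S=2c\lambda\sum_b\nu_b\int_{u_b}^\infty u^2e^{-u^2/2}\phi_b\,\rd u,\qquad S(0)=0.\label{ode2}
\end{gather}

By the Cauchy--Schwarz inequality, $|\int_x^\infty h_a\rd N_a|\leqslant C(1-N_a)^{1/2}$. Hence $S$ has Gaussian decay, $y$ tends to a finite limit $y_\infty$, and $\rd y/\rd v\to0$. The condition $\int\mu_aDg_a^2\,\rd x<\infty$ then shows that $u^3\phi_a^2$ is integrable at infinity. The condition $\|h\|<\infty$ now shows the same for $\dot\phi_a^2$. Since $q_a=O(u^3)$, the function
\begin{equation}
H_a=\dot\phi_a^2+q_a\phi_a^2
\end{equation}
is integrable at infinity.

For $v\geqslant3$, we have $\rd\ln D/\rd\ln v<0.01$ and $\rd\ln U/\rd\ln u\leqslant2u^2/(u^2-1)\leqslant9/4$. So $V_a$ decreases to zero in this region. Put
\begin{equation}\label{lstar}
\lambda_*=\min_a\;\inf_{0<v\leqslant3}V_a
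\end{equation}
and assume that $\lambda\leqslant\lambda_*$. Each component then has a turning point $u_*\geqslant3$. To the left of it, $q_a\leqslant0$. To the right of it, $q_a$ is positive and increasing, because $x/D$ increases.

\subsection{Behaviour at large speeds}

The subscript $a$ is omitted where possible. For $u\geqslant u_*$, equation \eqref{ode} gives $\dot H=\dot q\phi^2+2F\dot\phi\geqslant-2|F|\sqrt H$. Integrate this inequality up to infinity along a sequence on which $H\to0$. The result is
\begin{equation}\label{tail}
|\dot\phi|\leqslant\sqrt H\leqslant\int_u^\infty|F|\,\rd u,\qquad |\phi|\leqslant\int_u^\infty\rd u\int_u^\infty|F|\,\rd u .
\end{equation}

Suppose that $y_\infty=0$, and let $Y(v)$ be the supremum of $|y|$ on $[v,\infty)$. By \eqref{tail}, $|\phi_a|\leqslant CY$ at large $v$. Then \eqref{ode2} gives $Y(v)\leqslant o(1)Y(v)$ as $v\to\infty$. Thus $y$, $\phi_a$ and $S$ vanish at large speeds. They solve a linear system of ordinary differential equations that is regular for $v>0$, so they vanish everywhere, contrary to $h\ne0$. Therefore, after a change of sign if necessary, $y_\infty>0$.

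\subsection{Positivity of $\phi_a$}

The argument uses a monotone function of the Sonin--P\'olya type \cite{Szego}, adapted to an inhomogeneous equation.

\medskip
(a) \emph{If $u_1\geqslant u_*$, and $F>0$, $\dot F<0$ on $[u_1,\infty)$, then $\phi>0$ and $\dot\phi^2<2F\phi$ there.}

For any solution of the first equation in \eqref{ode}, the function $G=\dot\phi^2+q\phi^2-2F\phi$ satisfies
\begin{equation}
\dot G=\dot q\,\phi^2-2\dot F\phi ,
\end{equation}
so it increases wherever $\phi>0$. Let $\phi_R$ be the solution with $\phi_R(R)=\dot\phi_R(R)=0$. It is positive just to the left of $R$, and its function $G$ vanishes at $R$. At the nearest zero of $\phi_R$ in $[u_1,R)$ we would have both $G<0$ and $G=\dot\phi_R^2\geqslant0$. Hence $\phi_R>0$ on $[u_1,R)$.

The difference $\phi-\phi_R$ solves the homogeneous equation, so its function $H$ is non-decreasing. At $u=R$ this function equals $H(R)$, which tends to zero by \eqref{tail}. Thus $\phi_R\to\phi$ as $R\to\infty$, and $\phi\geqslant0$. For $\phi$ itself we now have $\dot G\geqslant0$ and $G(\infty)=0$. Since $F>0$, the function $\phi$ cannot vanish on a half-line. Therefore $G<0$, which proves (a).

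\medskip
(b) \emph{If $u_1>0$, and $y$ is positive and non-increasing for $u\geqslant u_1$, then $\phi>0$ on $[u_1,\infty)$.}

Under this assumption $\dot F<0$ for $u\geqslant\max(u_1,2)$, and (a) covers the region $u\geqslant u_*$. Let $u_1<u_*$, and mark the values at $u_*$ by an asterisk. On $[u_1,u_*]$ we have $\ddot\phi\geqslant F>0$ as long as $\phi\geqslant0$. If $\dot\phi_*\leqslant0$, convexity keeps $\phi$ positive to the left of $u_*$. Otherwise, put $\ell=\dot\phi_*/F_*$. By \eqref{tail},
\[
\ell\leqslant u_*^{-2}e^{u_*^2/2}\int_{u_*}^\infty u^2e^{-u^2/2}\rd u\leqslant u_*^{-1}+u_*^{-3}<1 .
\]
For $0\leqslant s\leqslant\min(\ell,u_*-u_1)$, it follows that $u_*-s>2$ and $F(u_*-s)\geqslant F_*$. Hence
\[
\phi(u_*-s)\geqslant\phi_*-\dot\phi_*s+\tfrac12F_*s^2>0,\qquad \dot\phi(u_*-s)\leqslant\dot\phi_*-F_*s ,
\]
where the quadratic is positive because $\dot\phi_*^2<2F_*\phi_*$. If the point $u_*-\ell$ is reached, then $\phi>0$ and $\dot\phi\leqslant0$ there, and convexity again completes the proof of (b).

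\medskip
Since $y\to y_\infty>0$ and $\rd y/\rd v\to0$, the assumptions of (a) hold at large speeds for both components. Let $(v_1,\infty)$ be the largest half-line on which $\phi_\e$ and $\phi_\ion$ are both positive. By \eqref{ode2}, $S>0$ there, so $y$ is decreasing and positive. If $v_1>0$, then (b) shows that both functions are positive at $v_1$, which contradicts the choice of $v_1$. Hence $v_1=0$ and $S(0)>0$. This contradicts the energy conservation condition $S(0)=0$.

\subsection{The eigenvalue problem: results}

It has been proved that \emph{the operator $\K$ has no isotropic eigenfunction of finite norm with $0<\lambda\leqslant\lambda_*$}. It remains to estimate $\lambda_*$.

The ratio $N(u)/u^3$ is decreasing, $N(2)>0.95$ and $U\geqslant2\sqrt2-1$. Considering $u\leqslant2$ and $2\leqslant u\leqslant4$ separately gives $N(u)U(u)/u^3\geqslant1/5$ for $0<u\leqslant4$. Therefore, for $v\leqslant3$,
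\begin{equation}\label{Vb}
V_\e\geqslant\frac1{30},\qquad V_\ion\geqslant\frac{z^3\sigma}{30}\quad(u_\ion\leqslant4),\qquad
V_\ion=\frac{z^2\sigma^2U(u_\ion)}{6}\,\frac{N(v)+\delta N(u_\ion)}{v^3}.
\end{equation}
For $u_\ion\geqslant4$, the last expression is at least $C^{-1}(\sigma^2u_\ion^2+\sigma/u_\ion)$. Hence $\lambda_*\geqslant C^{-1}\sigma^{5/3}$, which for a small $\sigma$ is much larger than $\lambda_0\sim\sigma^2$.

An explicit sufficient condition for $\lambda_*>\lambda_0$ is
\begin{equation}\label{cond}
z\geqslant1,\qquad \sigma\leqslant1/31,\qquad z(1+z)\sigma^2\leqslant1/16 .
\end{equation}
Indeed, under \eqref{cond} we have $\lambda_0<0.032$ and $\lambda_0<1.01z^2\sigma^2$, so the first two bounds in \eqref{Vb} exceed $\lambda_0$. For $u_\ion\geqslant4$ and $v\leqslant1$, use $U\geqslant15$ and $N(v)/v^3>0.42$. For $1\leqslant v\leqslant3$, use $U\geqslant960$ and $N(v)/v^3>0.037$. In both cases $V_\ion\geqslant1.05z^2\sigma^2$.

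Conditions \eqref{cond} hold whenever $m_\ion\geqslant1836\,z\,m_\e$ and $1\leqslant z\leqslant100$. Both $1/\tau_T$ and the value \eqref{GSCrate} lie below $\lambda_0$. So, \emph{for all these plasmas, the eigenvalue problem of \cite{GSC} has no solution of finite norm that could describe the temperature relaxation}.

\section{Conclusion}

The isotropic linearized Landau operator has been inverted by quadratures. The mean temperature relaxation time is given by \eqref{tau} for two components with arbitrary parameters, and the time integrals of the temperatures of any number of components follow from \eqref{multi}. For equal masses, the ratio of the exact time to the Maxwellian one is a universal constant.

For a small electron-to-ion mass ratio, the exponential law, its rate and the distribution functions have been established with errors $O(\sigma^4)$. The rate is not analytic in $\sigma$. Its leading correction is the one found formally by Rosenbluth, and the next four are given in \eqref{series}. The temperature mode is accurate in the sense of \eqref{res2}, although it is not an eigenfunction of the collision operator.

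These results concern the linearized Landau equation with a common Coulomb logarithm. They do not include the corrections of the order $1/L$ to that equation or the large temperature ratios considered in \cite{RC,BPS,GWZ}. The velocity relaxation, also studied in \cite{GSC}, involves anisotropic perturbations and is not treated here.

\appendix

\section{The integral bracket for isotropic functions}\label{apA}

For an isotropic function, $\partial h_a/\partial\mathbf p=g_a\mathbf v/T$ in ordinary units. The tensor $\Pi(\mathbf v-\bar{\mathbf v})$ takes the same value on $\mathbf v$ and $\bar{\mathbf v}$. Therefore,
\[
\Pi_{nl}J_nJ_l=\frac{[g_a(v)-g_b(\bar v)]^2}{T^2}\,\frac{|\mathbf v\times\bar{\mathbf v}|^2}{|\mathbf v-\bar{\mathbf v}|^3}.
\]
Let $\zeta$ be the cosine of the angle between the velocities. The angular average of the last factor is
\[
\frac{v\bar v}2\int_{-1}^1(1-\zeta^2)\frac{\partial}{\partial\zeta}\frac1{|\mathbf v-\bar{\mathbf v}|}\,\rd\zeta
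=v\bar v\int_{-1}^1\frac{\zeta\,\rd\zeta}{|\mathbf v-\bar{\mathbf v}|}=\frac23\,\frac{\min(v,\bar v)^3}{v\bar v}.
\]
In the dimensionless variables, $e_a^2n_a\rd N_a=\frac32e_\e^2n_\e\,v\mu_a\rd x$. Substitution shows that \eqref{bracket} equals $n_\e\gamma$ times the right-hand side of \eqref{form}.

Since $\min(x,\bar x)$ is a Green function, \eqref{form} can also be written as
\[
(h,\K h)=\sum_a\int\mu_aDg_a^2\,\rd x-\int\Phi'^2\,\rd x,\qquad
\Phi'=\sum_b\delta_b\Big(-N_b'h_b+\int_{\xi_b}^\infty h_bN_b'\,\rd\xi_b\Big).
\]
By the Cauchy--Schwarz inequality, the last integral is at most $C\|h\|\left(\int_x^\infty v^{-2}\rd N_b\right)^{1/2}$. Hence $\int\Phi'^2\rd x\leqslant C\|h\|^2$, with a constant that depends on the plasma parameters. The norm $[\|h\|^2+(h,\K h)]^{1/2}$ is thus equivalent to \eqref{star}, and the form is closed. Finally,
\[
\mu_aDg_a^2\,\rd x=\frac{\delta_a\sigma_a^2D}{6x}\Big(\frac{\rd h_a}{\rd v}\Big)^2\rd N_a ,
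\]
where $D/x$ is bounded and positive, including at $x=0$. Cutting off and mollifying shows that smooth compactly supported functions are dense in the norm \eqref{star}. So $\K$ is the Friedrichs extension of the linearized collision operator.

\section{Proof of the inequalities \eqref{ineq}}\label{apB}

The difference $e^{-t/r}-e^{-t}$ vanishes at $t=0$ and at infinity. At its extremum $e^{-t/r}=re^{-t}$, so it equals $(r-1)e^{-t}$ there. This proves the first inequality.

For $r\geqslant1$, the second inequality follows from the Taylor formula in $r$, because
\[
\left|\partial_r^2e^{-t/r}\right|=r^{-2}\,|s(s-2)|\,e^{-s}\leqslant1\qquad(s=t/r).
\]
For $r<1$, put $b=1-r$. The expression to be estimated is $e^{-t}(e^{-bt/r}-1+bt)$. The factor in parentheses is at most $e^{-bt}-1+bt\leqslant b^2t^2/2\leqslant b^2e^t$. Its minimum over $t$ equals $r-1-r\ln r\geqslant-b+rb=-b^2$. These two bounds complete the proof.

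\end{document}
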